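# Kerdock codes are better than linear: a complementary set approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kerdock codes have more words than any known linear code of the same length and minimum distance. We prove that they have more words than every such linear code, at every length, and we prove the same for the extended dualized Kerdock codes. In design terms, these are two infinite families of quaternary code designs whose minimum distance no regular fraction attains. In each case a moment of the row sums is expressed through a complementary set. Moment inequalities show that this set is too small to satisfy a congruence obeyed by all regular fractions.

*Key words and phrases.* Complementary set, foldover, Gray map, Kerdock code, linear code, minimum distance, quaternary code design.

## 1. Introduction

A two-level design is a binary code whose words are the runs, and regular fractions correspond to linear codes. It has long been known that nonlinear codes can do better than linear ones. The best known examples are Gray images of quaternary codes (QC) [4], and the same construction gives good nonregular designs [10, 15].

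Let $r=2^s$ with $s\ge2$. The Kerdock code [5] has length $r^2$, size $r^4$ and minimum distance $(r^2-r)/2$. A code is called *better than linear* if no linear code of the same length has at least its size and at least its minimum distance. The problem of showing that the Kerdock codes have this property goes back to MacWilliams and Sloane [9, Chapter 15]. Brouwer and Tolhuizen [2] solved the corresponding problem for the Preparata codes. For the Kerdock codes, to our knowledge, the answer was known only for $r=4$ and $r=8$; see [6].

The same question arises for the extended dualized Kerdock codes of Kiermaier and Zwanzger [7]. These have length $r^4/2-r^2+r/2$, size $r^4$ and minimum distance $r^4/4-r^2/2$. The case $r=4$ is covered by [1]. Kiermaier, Wassermann and Zwanzger [6] settled $r=8$ by integer programming, and we know of no result for larger $r$.

This article answers both questions for all $r$. For the Kerdock codes we prove more. They remain better than linear after being shortened twice, and a code with their parameters cannot be a union of fewer than $r/2$ cosets of a linear code. We also find the exact maximum size of a linear foldover code with the Kerdock length and distance.

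The bounds of Delsarte and Levenshtein [3, 8] hold for all codes, so they cannot separate linear from nonlinear ones. Our argument has parallels with the complementary set theory of Mukerjee and Tang [10], whose passage from a design to its complement we use in Section 3. They write the row sums of a design as character sums and express the third moment through a small complementary set. They then use the extremal case to reduce the problem to foldovers of regular fractions. Their aim is minimum aberration within the class of QC designs, and they do not consider minimum distance. We combine moment inequalities with a congruence for the row sums of regular fractions. The use of linearity to sharpen a nearly tight bound is in the spirit of [2, 13].

We end this section with some definitions. A $(q,N,d)$ *code* is a set of $N$ binary words of length $q$ at mutual distances at least $d$. It is a $[q,k,d]$ code if it is linear of dimension $k$. The *kernel* of a code $C$ is the linear code $\{\ell: C+\ell=C\}$, so a linear code is its own kernel. A code is a *foldover* if its kernel contains the all-one word. When the symbols are written as $\pm1$, we let $A_j$ be the sum, over all sets of $j$ coordinates, of the squared mean of their product. Thus $A_j\ge0$. Throughout, $r=2^s\ge4$ and $d_r=(r^2-r)/2$.

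## 2. Designs in $r^4$ runs and $r^2$ factors

### 2.1. Preliminaries

Consider a linear code of length $q$ whose generator matrix contains the column $g\in\mathbb F_2^k$ exactly $\mu(g)$ times. The run indexed by $u\in\mathbb F_2^k$ has row sum

$$\sigma_u=\sum_g\mu(g)(-1)^{u'g}\tag{1}$$

and weight $(q-\sigma_u)/2$.

For a QC design with generator columns $g_1,g_2,\dots$ over $\mathbb Z_4$, each column gives two factors. With $i=\sqrt{-1}$, the row sums are $\sigma_u=\sum_j(i^{u'g_j}+i^{-u'g_j})$. The inner product of runs $u$ and $w$ is $\sigma_{u-w}$; see [10].

The Kerdock code has the following description [4]. Put $u_0=(2,0,\dots,0)'\in\mathbb Z_4^{2s}$. Let $W_0$ be the subgroup of the $2r^2$ vectors whose last $2s-1$ entries are even. There is a set $T\subset\mathbb Z_4^{2s}$ of $r^2/2$ vectors, each with first entry 1, such that

$$F(u)=\sum_{g\in T}(i^{u'g}+i^{-u'g})=
\begin{cases}r^2,&u=0,\\-r^2,&u=u_0,\\0,&u\in W_0\setminus\{0,u_0\},\\ \pm r,&u\notin W_0.\end{cases}\tag{2}$$

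The QC design generated by $T$ is the Kerdock $(r^2,r^4,d_r)$ code. Shortening it twice gives an $(r^2-2,r^4/4,d_r)$ code.

### 2.2. The third moment in terms of a complementary set

Let $C$ be a code of length $r^2-c$, where $0\le c<r^2$. For $v,w\in C$, put $y_{vw}=r^2-2\,\mathrm{dist}(v,w)$. Then $C$ has minimum distance at least $d_r$ if and only if $y_{vw}\le r$ for all $v\ne w$. Define

$$p(y)=(r-y)(r+y)^2,\qquad \alpha_c=2cr^2+c(c-1)r+c^2(c-3).$$

In the Kerdock code, almost all pairs have $y_{vw}=\pm r$. The cubic $p$ vanishes at these two values, so only the complementary set of pairs contributes to the sum below.

**Lemma 1.** *If $C$ has $N$ words, then*

$$\frac1N\sum_{v\ne w}p(y_{vw})\le r^3(r-1)(r+1)^2-N\alpha_c .$$

This is the usual third moment inequality of [3, 8], with its slack retained. It bounds the contribution of the complementary set from above. The next lemma bounds it from below for regular fractions. We allow negative multiplicities, which will be needed in Section 3.

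**Lemma 2.** *Let $2^k\ge2r$. Let $\mu$ be an integer-valued function on $\mathbb F_2^k$ whose sum is divisible by $2r$, and define $\sigma_u$ by (1). If $e_u$ is the distance from $\sigma_u$ to the nearest odd multiple of $r$, then*

$$\sum_{u\ne0}e_u^2\ge\frac{r^2(2^k-1)}{2r-1}.$$

### 2.3. Nonexistence of regular designs

The two lemmas combine as follows.

**Theorem 1.** *If an $(r^2-c,N,d_r)$ code has a kernel of size $L\ge2r$, then*

$$N\alpha_c+\frac{r^3(L-1)}{2r-1}\le r^3(r-1)(r+1)^2.\tag{3}$$

The case $c=2$ gives the main result of this section.

**Theorem 2.** (a) *The kernel of an $(r^2-2,N,d_r)$ code with $N\ge r^4/4$ has at most $r^3/2$ words.*

(b) *The kernel of an $(r^2,N,d_r)$ code with $N\ge r^4$ has at most $2r^3$ words.*

*In particular, there is no $[r^2-2,4s-2,d_r]$ code and no $[r^2,4s,d_r]$ code. The Kerdock codes and their twice shortened versions are better than linear for every $s\ge2$.*

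**Example 1.** Let $r=16$, $c=2$ and $N=2^{14}$. Then $N\alpha_2=17{,}235{,}968$, and the right side of (3) is $17{,}756{,}160$. This leaves $520{,}192$ for the second term on the left. For a linear code, $L=N$ and that term exceeds $2{,}000{,}000$. Hence no $[254,14,120]$ code exists, and so no $[256,16,120]$ code exists.

## 3. Foldover designs in $t2^{k-1}\pm r^2$ factors

For foldovers the gap between regular and QC designs can be found exactly. Lemma 2 applies to the complement of a design as well as to the design itself, so the result also covers highly fractionated designs.

**Theorem 3.** *Let $q=t2^{k-1}\pm r^2>0$, where $t\ge0$ is an integer.*

(a) *If a foldover $[q,k,(q-r)/2]$ code exists, then $k\le3s+1$.*

(b) *Such a code exists for $k=3s+1$.*

(c) *A foldover QC design with parameters $(q,2^k,(q-r)/2)$ exists for $k=4s$.*

For $t=0$, Theorem 3 shows that the Kerdock code has exactly $r/2$ times as many words as the largest linear foldover code of the same length and distance. If that linear code is required to contain the first order Reed–Muller code, part (a) reduces to Nyberg's bound for vectorial bent functions [11].

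**Example 2.** Take $r=8$, $t=1$ and the minus sign. Delete $T$ from the set of all vectors of $\mathbb Z_4^6$ with first entry 1. This gives a foldover QC design in 4096 runs and 1984 factors with minimum distance 988. No regular foldover design of this size has minimum distance as large.

## 4. Designs in $r^4$ runs and nearly $r^4/2$ factors

We now turn to the extended dualized Kerdock codes. In this section,

$$N=r^4,\qquad q=N/2-r^2+r/2,\qquad d=N/4-r^2/2,\tag{4}$$

so that $q-2d=r/2$. We first recall the construction of [7] in our notation.

**Example 3.** The set $\{g\in\mathbb Z_4^{2s}:F(g)=-r\}$ splits into pairs $\{g,-g\}$ with $g\neq -g$. Take one generator column from each pair, together with $r/4$ copies of $u_0$. By (2), the row sums are $\sigma_u=\sum_g m(g)i^{u'g}$, where

$$m=\tfrac12\bigl(1-1_{W_0}-F/r\bigr)+\tfrac r2\,1_{\{0\}}.$$

Both $1_{W_0}$ and $F$ have nonnegative Fourier transforms. Hence $\sigma_u\le r/2$ for $u\ne0$, while $\sigma_0=q$. This is a $(q,N,d)$ code.

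Suppose that a $[q,4s,d]$ code exists. We may replace any zero column by a nonzero one, so that $\mu(0)=0$. Define

$$f(g)=1-2\mu(g)\quad(g\ne0),\qquad f(0)=r+1.\tag{5}$$

Thus $f=1$ on the complementary set of the design, and $f\le-1$ on the design itself. Write $f(g)=\sum_u a_u(-1)^{u'g}$.

**Lemma 3.** *We have $a_0=2/r^2$, and $a_u\ge0$ for every $u$.*

The third and fourth moments of $f$ turn out to leave only one possibility. After rescaling, some of the coefficients $a_u$ must indicate the columns of a regular foldover design with the Kerdock parameters. Theorem 2 excludes such a design.

**Theorem 4.** *For $r\ge16$, there is no $[q,4s,d]$ code with the parameters (4).*

No $[114,8,56]$ code exists [1], and no $[1988,12,992]$ code exists [6]. These are the cases $r=4$ and $r=8$. Therefore every extended dualized Kerdock code is better than linear.

## 5. Comparison with regular designs and concluding remarks

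Table 1 lists the first parameter sets covered by Theorems 2 and 4. Each is attained by a QC design and by no regular fraction. The rows $r=4$ and $r=8$ were known.

**Table 1.** *Parameters $(q,N,d)$ attained by QC designs but not by regular fractions*

| $r$ | Kerdock | Twice shortened | Extended dualized |
|---|---|---|---|
| 4 | $(16,2^8,6)$ | $(14,2^6,6)$ | $(114,2^8,56)$ |
| 8 | $(64,2^{12},28)$ | $(62,2^{10},28)$ | $(1988,2^{12},992)$ |
| 16 | $(256,2^{16},120)$ | $(254,2^{14},120)$ | $(32520,2^{16},16256)$ |
| 32 | $(1024,2^{20},496)$ | $(1022,2^{18},496)$ | $(523280,2^{20},261632)$ |

By Theorems 2 and 3, the largest dimension of a linear code of length $r^2$ and minimum distance $d_r$ lies between $3s+1$ and $4s-1$. These bounds agree when $s=2$, and the lower one is exact for foldovers. We have not determined the value in general. Nor do our results decide whether the Kerdock codes are optimal among all nonlinear codes.

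## Appendix: Proofs

**Proof of Lemma 1.** Put $q=r^2-c$. The inner product of $v$ and $w$ in $\pm1$ notation is $x=y_{vw}-c$. Expanding its powers as in [14], the means of $x$, $x^2$ and $x^3$ over all $N^2$ ordered pairs are

$$A_1,\qquad q+2A_2,\qquad (3q-2)A_1+6A_3 .$$

Also,

$$p(x+c)=-x^3-(r+3c)x^2+(r+c)(r-3c)x+(r-c)(r+c)^2 .$$

In the mean of $p(x+c)$, the coefficients of $A_2$ and $A_3$ are negative. So is the coefficient of $A_1$, since

$$(3q-2)-(r+c)(r-3c)=2r^2-2+c(2r-3)+3c^2>0 .$$

The mean is therefore at most $(r-c)(r+c)^2-(r+3c)q=-\alpha_c$. Each of the $N$ pairs with $v=w$ contributes $p(r^2)=-r^3(r-1)(r+1)^2$. The lemma follows. $\square$

**Proof of Lemma 2.** For $u\ne0$, write $\sigma_u=rj_u+\varepsilon_u$, where $j_u$ is odd and $|\varepsilon_u|=e_u$. Put $\varepsilon_0=0$.

Let $V$ be a subspace with $2r$ elements, and let $\chi$ be a character of $V$. For each $g$, the sum $\sum_{u\in V}\chi(u)(-1)^{u'g}$ is $0$ or $2r$. Hence $\sum_{u\in V}\chi(u)\sigma_u$ is divisible by $2r$. By hypothesis, so is $\sigma_0$.

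The sum $\sum_{u\in V\setminus\{0\}}\chi(u)j_u$ has $2r-1$ odd terms, so it is odd. Consequently $\sum_{u\in V}\chi(u)\varepsilon_u$ is an odd multiple of $r$. This holds for all $2r$ characters, and Parseval's identity gives

$$\sum_{u\in V\setminus\{0\}}e_u^2\ge r^2 .$$

Each nonzero $u$ lies in a proportion $(2r-1)/(2^k-1)$ of the subspaces $V$. Averaging over $V$ completes the proof. $\square$

**Proof of Theorem 1.** Let $y\le r$, and let $e$ be the distance from $y$ to the nearest odd multiple of $r$. Then

$$p(y)\ge re^2.\tag{A.1}$$

Indeed, if $y\ge0$, then $e=r-y$ and $(r+y)^2\ge r^2\ge re$. If $y<0$, then $r-y>r$ and $|r+y|\ge e$.

Append $c$ zero columns to a generator matrix of the kernel. The resulting row sums satisfy $\sigma_0=r^2$, which is divisible by $2r$. If $\ell$ is the kernel word indexed by $u$, then $y_{v,v+\ell}=\sigma_u$ for every $v\in C$.

Every term on the left in Lemma 1 is nonnegative. Retain only the pairs $(v,v+\ell)$ with $\ell\ne0$ in the kernel. By (A.1) and Lemma 2, the left side is at least

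$$r\sum_{u\ne0}e_u^2\ge\frac{r^3(L-1)}{2r-1}.$$

This proves (3). $\square$

**Proof of Theorem 2.** (a) We may assume that $L\ge2r$. Since $\alpha_2=4r^2+2r-4$ and $N\ge r^4/4$, inequality (3) gives

$$\frac{r^3(L-1)}{2r-1}\le r^3(r-1)(r+1)^2-\frac{r^4\alpha_2}{4}=\frac{r^5}{2}-r^3 .$$

Hence $L\le1+(2r-1)(r^2/2-1)<r^3$. As $L$ is a power of two, $L\le r^3/2$.

(b) Keep the words having the most frequent pattern in the last two coordinates, and delete those coordinates. The new code has at least $r^4/4$ words and minimum distance at least $d_r$. The words of the old kernel that vanish in both coordinates give words of the new kernel. They form at least a quarter of the old kernel, so (b) follows from (a).

The final assertion holds because $r^3/2<r^4/4$ for $r\ge4$. $\square$

**Proof of Theorem 3.** (a) Choose a generator matrix whose first row is the all-one word. Let $m(g)$ be the multiplicity of the column $(1,g')'$, where $g\in\mathbb F_2^{k-1}$. Put $n=2^{k-1}$; we may assume that $n\ge2r$.

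Let $\mu=\pm(m-t)$, with the same sign as in $q$. Then $\sum_g\mu(g)=r^2$, and so $\sum_g\mu(g)^2\ge r^2$. Define $\sigma_u$ from $\mu$ by (1). For $u\ne0$, it equals a row sum of the code up to sign. The corresponding word and its complement both have weight at least $(q-r)/2$, so $|\sigma_u|\le r$.

Thus $e_u=r-|\sigma_u|$, and $r^2-\sigma_u^2=e_u(2r-e_u)\ge e_u^2$. By Parseval's identity,

$$\sum_{u\ne0}e_u^2\le(n-1)r^2-\Bigl(n\sum_g\mu(g)^2-r^4\Bigr)\le r^4-r^2 .$$

Lemma 2 now gives $n\le1+(r^2-1)(2r-1)<2r^3$. Hence $n\le r^3$, which is (a).

(b) Consider the standard code whose words are the functions

$$(x,y)\mapsto\mathrm{Tr}(\lambda xy+\beta x+\gamma y)+\epsilon$$

on $\mathbb F_r\times\mathbb F_r$, where $\lambda,\beta,\gamma\in\mathbb F_r$ and $\epsilon\in\mathbb F_2$. It has dimension $3s+1$. Summation over $y$ shows that its nonconstant words have row sums $0$ or $\pm r$.

Take the all-one word as the first generator, so that the $r^2$ columns are distinct and have first entry 1. Add these columns to, or delete them from, $t$ copies of the set of all binary columns with first entry 1. Those copies contribute nothing to the row sum of a nonconstant word, and (b) follows.

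(c) Add $T$ to, or delete it from, $t$ copies of the set of all vectors in $\mathbb Z_4^{2s}$ with first entry 1. The row sums are $\pm F(u)$ for $u\ne0,u_0$, and $u_0$ gives the all-one word. Now use (2). $\square$

**Proof of Lemma 3.** By (1) and (5), $Na_0=N-2q+r=2r^2$. For $u\ne0$, we have $Na_u=r-2\sigma_u$, and $\sigma_u\le q-2d=r/2$. $\square$

The proof of Theorem 4 needs three further lemmas. From here on, $r\ge16$ and $f$ is given by (5). Put

$$\varphi=f^2-1,\qquad \psi=|f|\varphi,\qquad \eta=N^{-1}\sum_g\varphi(g).$$

Since $f$ takes odd values, $\varphi$ and $\psi$ are nonnegative. For $g\ne0$ we have $f(g)\le1$, and therefore $f(g)^3-f(g)=-\psi(g)$. Also,

$$\varphi(0)=r^2+2r,\qquad\psi(0)=r^3+3r^2+2r,\qquad\sum_ua_u^2=1+\eta .$$

**Lemma A1.** (a) $\sum_{g\ne0}\psi(g)\le r^3-r^2+2r$.

(b) *For every $u$, either $a_u<1.1/r$ or $a_u>1-0.6/r$.*

(c) $\sum_{g\ne0}\varphi(g)^2\ge r^4-4r^3+8r-2N\sum_ua_u^4$.

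**Proof.** The Fourier coefficient of $f^3$ at $u$ is the sum of $a_va_wa_z$ over all triples with $v+w+z=u$. Keep only the triples in which two indices coincide. By Lemma 3, the coefficient is at least

$$3a_u(1+\eta)-2a_u^3.\tag{A.2}$$

(a) Take $u=0$. Since $\eta\ge\varphi(0)/N>a_0^2$, (A.2) shows that $f^3$ has mean at least $3a_0$. Hence

$$\psi(0)-\sum_{g\ne0}\psi(g)=\sum_g\{f(g)^3-f(g)\}\ge2Na_0=4r^2 ,$$

which gives (a).

(b) By (a), every Fourier coefficient of $f^3-f$ is at most $(2r^3+2r^2+4r)/N$. Comparison with (A.2) gives

$$a_u(1-a_u^2)\le(r^2+r+2)/r^3<1.08/r .$$

The function $a(1-a^2)$ is concave on $[0,1]$. For $r\ge16$, it exceeds $1.08/r$ at both $a=1.1/r$ and $a=1-0.6/r$. This proves (b).

(c) The mean of $f^4$ is the sum of $a_ua_va_wa_z$ over all quadruples with sum zero. Keeping only those that consist of two equal pairs,

$$1+2\eta+N^{-1}\sum_g\varphi(g)^2\ge3(1+\eta)^2-2\sum_ua_u^4 .$$

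Thus $\sum_g\varphi(g)^2\ge2N+4N\eta-2N\sum_ua_u^4$. Now use $N\eta\ge\varphi(0)$ and subtract $\varphi(0)^2$. $\square$

The next lemma rules out the second alternative in Lemma A1(b). Its first step is a third moment estimate of the kind used for graph eigenvalues in [12].

**Lemma A2.** *For every $u$, we have $a_u<1.1/r$.*

**Proof.** Otherwise $a_z>1-0.6/r$ for some $z$, and $z\ne0$ by Lemma 3. Put

$$P=\{g:z'g=0\},\qquad D=\sum_{g\in P}\mu(g),\qquad Q=\sum_{g\in P}\mu(g)^2\ge D .$$

The mean of $f$ on $P$ is $a_0+a_z$. Hence

$$2D=r+\tfrac12N(1-a_0-a_z)\le0.3r^3 .$$

Let $\tau$ range over the $N/2$ row sums of the columns lying in $P$, one for each character of $P$. The trivial character gives $\tau=D$. Every other character gives $\tau=(\sigma_u+\sigma_{u+z})/2$ for some $u\ne0,z$, so that $\tau\le r/2$.

The mean of $\tau$ is $\mu(0)=0$, the mean of $\tau^2$ is $Q$, and the mean of $\tau^3$ is nonnegative. For $\lambda\ge0$, summing $(r/2-\tau)(\tau+\lambda)^2$ over all characters therefore gives

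$$-D(D+\lambda)^2\le\frac N2\Bigl\{\frac r2(Q+\lambda^2)-2\lambda Q\Bigr\}.$$

Take $\lambda=2Q/r$, and use $D\le Q$ and $2D/N\le0.3/r$. This yields

$$\frac{2Q^2}{r}-\frac{rQ}{2}\le\frac{0.3}{r}\Bigl(1+\frac2r\Bigr)^2Q^2\le\frac{0.38\,Q^2}{r}.$$

Hence $Q\le0.31r^2$.

Now consider the Fourier coefficient of $f^2$ at $z$. By Lemma 3, it satisfies

$$\sum_ua_ua_{u+z}\ge2a_0a_z>3.8/r^2 .$$

On the other hand, $\varphi(g)\le4\mu(g)^2$ for $g\ne0$. The same coefficient therefore satisfies

$$N^{-1}\sum_g\varphi(g)(-1)^{z'g}\le N^{-1}\sum_{g\in P}\varphi(g)\le\frac{r^2+2r+4Q}{N}<\frac{2.4}{r^2}.$$

This is a contradiction. $\square$

**Lemma A3.** *There is a vector $g_0\ne0$ with $f(g_0)=1-r$.*

**Proof.** For $g\ne0$ we have $\varphi(g)\le\psi(g)/3$. Lemma A1(a) then gives $\eta<1/2$. By Lemma A2,

$$N\sum_ua_u^4\le1.21r^2(1+\eta)<2r^2 .$$

Lemma A1(c) now yields

$$\sum_{g\ne0}\varphi(g)^2>r^4-4r^3-4r^2+8r.\tag{A.3}$$

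By Lemma A1(a), no $g\ne0$ has $|f(g)|\ge r+1$. Suppose that none has $|f(g)|=r-1$ either. A vector with $|f(g)|=r-3$ has $\psi(g)=r^3-9r^2+26r-24$. Since $r\ge16$, Lemma A1(a) permits at most one such vector. Every other nonzero vector has $|f(g)|\le r-5$.

As $\varphi^2\le|f|\psi$, it follows that

$$\begin{aligned}\sum_{g\ne0}\varphi(g)^2&\le(r-5)(r^3-r^2+2r)+2(r^3-9r^2+26r-24)\\&=r^4-4r^3-11r^2+42r-48 .\end{aligned}$$

This contradicts (A.3), because $7r^2-34r+48>0$. Hence $|f(g_0)|=r-1$ for some $g_0\ne0$. Since $f(g_0)\le1$, the lemma follows. $\square$

**Proof of Theorem 4.** Suppose that such a code exists, and take $g_0$ from Lemma A3. Define

$$f_+(g)=\tfrac12\{f(g)+f(g+g_0)\}=\sum_{u:\,u'g_0=0}a_u(-1)^{u'g}.$$

This function takes integer values, and $f_+(0)=1$. Its coefficients are nonnegative, so $|f_+|\le1$. The value $-1$ cannot occur, because $a_0>0$.

Moreover, $f_+(g)=1$ exactly when $u'g=0$ for every $u$ having a positive coefficient in $f_+$. Thus $f_+=1_W$ for a subspace $W$ containing $g_0$. Its size is $Na_0=2r^2$.

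Recall that $f$ is odd-valued and at most 1 away from the origin. If $g\notin W$, then $f(g)+f(g+g_0)=0$, so $f(g)=\pm1$. If $g\in W\setminus\{0,g_0\}$, then $f(g)+f(g+g_0)=2$, so $f(g)=1$. The function $f_-=f-1_W$ therefore satisfies

$$f_-(0)=r,\qquad f_-(g_0)=-r,\qquad f_-^2=1-1_W+r^2\,1_{\{0,g_0\}}.\tag{A.4}$$

Write $rf_-(g)=\sum_ub_u(-1)^{u'g}$. Then $b_u=ra_u$ if $u'g_0=1$, and $b_u=0$ otherwise. In particular, $0\le b_u<1.1$. By (A.4) and Parseval's identity,

$$\sum_ub_u=r^2=\sum_ub_u^2.\tag{A.5}$$

The Fourier coefficients of $1_W$ are nonnegative. By (A.4), the coefficient of $r^2f_-^2$ at any nonzero vector is therefore at most $2r^4/N=2$. For $u\ne v$, its coefficient at $u+v$ is at least $2b_ub_v$. Hence $b_ub_v\le1$ whenever $u\ne v$.

Let $\beta=\max_ub_u$, and suppose that $\beta>1$. All other coefficients are then at most $1/\beta$, and (A.5) gives

$$r^2\le\beta^2+(r^2-\beta)/\beta .$$

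This simplifies to $r^2\le\beta(\beta+1)$, which is false because $\beta<1.1$. Thus every $b_u$ lies in $[0,1]$, and (A.5) forces $b_u\in\{0,1\}$.

Take the $r^2$ vectors $u$ with $b_u=1$ as the columns of a generator matrix. The row sum indexed by $g$ is $rf_-(g)$. By (A.4), it is at most $r$ for every $g\ne0$. The matrix therefore generates an $[r^2,4s,d_r]$ code, contrary to Theorem 2. $\square$
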